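\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\WB}{\widetilde{B}}

\begin{document}
\title[Non-displaceability of monotone toric fibers]
{Non-displaceability of monotone toric fibers via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho proved that a monotone torus fiber in a toric Fano manifold has non-zero
Floer cohomology when twisted by a suitable complex valued two form, and that it
cannot be displaced by a Hamiltonian isotopy. We give a simpler proof of both
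statements. Non-displaceability is obtained without Floer theory, from a finite
dimensional gradient flow and the Borsuk--Ulam theorem for circle actions.

The non-vanishing is obtained from the discs of Maslov index two and the equation
$m_1^2=0$, without the product structure.
\end{abstract}

\maketitle

\section{Introduction}
This paper simplifies the two halves of the main theorem of Cho
\cite[Theorem 3.2]{C}. That theorem concerns a monotone torus fiber $L$ in a toric
Fano manifold $M$. Its first half says that the Bott--Morse Floer cohomology of
$L$, twisted by a suitable closed two form $\WB$, is non-zero. Its second half says
that $L$ meets its image under every Hamiltonian diffeomorphism $\psi$.

Cho's proof has three ingredients. The holomorphic discs are classified in
\cite{CO}. The discs of high Maslov index are controlled by the Leibniz rule for
the Floer product. Finally, Bott--Morse cohomology is identified with
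$HF(L,\psi(L))$ by the invariance theorem of \cite{FOOO1}. The shortest version
known to us reads off the non-vanishing from a critical point of the potential
function (\cite[Proposition 3.3.1]{BC2}, see also \cite{Bu,FOOO2}), and it needs
the same three ingredients.

The second half has other proofs. Entov and Polterovich \cite{EP} use spectral
invariants from Hamiltonian Floer theory. Abreu and Macarini \cite{AM} reduce the
problem to weighted projective spaces, where they quote Floer theoretic results of
Woodward \cite{W} and Cho--Poddar \cite{CP}. Faisal \cite{Fa} combines the same
reduction with a computation of Lagrangian capacities to get a stronger
intersection theorem. Outside Floer theory, Tamarkin \cite{T} treated the Clifford
torus by microlocal sheaf theory, and a contact analogue for a class of toric
manifolds comes from the nonlinear Maslov index \cite{BZ,GKPS}.

Our proof of the second half uses only Fourier series, ordinary differential
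equations and one Euler number. We lift the problem to $\CC^N$ and study the
classical action on paths satisfying $y_j(1)=e^{i\theta_j}y_j(0)$, where the angles
$\theta_j$ are free to move in the hyperplane $\sum\theta_j=0$. The Fourier modes of
such a path have frequencies $2\pi k+\theta_j$. Along the hyperplane, a negative
frequency gained in one coordinate is paid for, up to rounding, in the others. The
Borsuk--Ulam theorem then prevents the gradient flow from lowering the action very
far, and this produces an intersection point.

For the first half, we let $\WB$ vary. The discs of Maslov index two then give a
Koszul complex, and a few lines of algebra show that no higher order terms can make
it acyclic at the origin. Thus neither the product nor the invariance theorem is
used in this paper, and no orientation signs have to be computed. The two arguments
are independent. For non-displaceability alone, Sections \ref{sec:main} and
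\ref{sec:fourier} suffice. A reader who grants the invariance theorem gets the whole
theorem without Section \ref{sec:fourier}.

Several of the ideas are borrowed. The choice of $\WB$ is Cho's, and Lemma
\ref{discs} is an easy case of \cite{CO}. The lift to $\CC^N$ with a weighted circle
action follows \cite{AM}. The circle invariant action functional on a sphere of
loops is due to Fortune and Weinstein \cite{FW,Fo} (see \cite{Lu} for weights), and
cutting off Fourier series is classical \cite{CZ}. Several Lagrange multipliers at
once appear in Givental's work on toric fixed points \cite{G} and, for leafwise
intersections, in Kang's extension \cite{K} of \cite{AF}. Smith \cite{S} uses the
Koszul complex to compute the Floer cohomology of tori over a ring of Laurent
polynomials. What we believe to be new is the frequency count of Lemma \ref{count}
and the intersection argument built on it.

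\section{The Floer complex with a two form $\WB$}\label{sec:floer}
We recall the definition that is needed to state the theorem. Let $L$ be a
Lagrangian torus in a closed symplectic manifold $(M,\omega)$, with an orientation
and a spin structure. Assume that $L$ is monotone, that is, the Maslov index $\mu$
is a positive multiple of $\omega$ on $\pi_2(M,L)$. Let $\Lambda$ be the Novikov
field over $\CC$ in the variable $T$.

Let $\WB$ be a closed complex valued two form on $M$ that vanishes near $L$. The
trivial line bundle on $L$ with its trivial connection then satisfies the curvature
condition of \cite[\S 2.2]{C}. For monotone $L$, the Bott--Morse complex can be set
up with pearl trajectories (\cite{Oh,BC1}; for signs and twisted coefficients see
\cite[\S 2 and Appendix A]{BC2}). With a perfect Morse function and a generic almost
complex structure $J$, it is the space $H_*(L;\CC)\otimes\Lambda$ with the
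differential
\begin{equation}\label{m1}
m_1^{\WB}=\sum_\beta \exp\Big(\int_\beta\WB\Big)\,T^{\omega(\beta)}\,m_{1,\beta}.
\end{equation}
Its homology is the Bott--Morse Floer cohomology $HF^{\WB}(L,L)$. We use only the
following basic properties, which the canonical model of \cite{FOOO1} shares.
\begin{enumerate}
\item[(F1)] The sum is finite and runs over disc classes with $\mu(\beta)\ge2$. The
endomorphism $m_{1,\beta}$ of $H_*(L;\CC)$ does not depend on $\WB$ and raises
dimension by $\mu(\beta)-1$.
\item[(F2)] $m_1^{\WB}\circ m_1^{\WB}=0$.
\item[(F3)] If $\mu(\beta)=2$, then $m_{1,\beta}[Q]$ is the class of the cycle traced
out by the boundaries of the $J$-holomorphic discs of class $\beta$ with a boundary
marked point on the cycle $Q$. It is oriented by the orientations of $Q$ and of the
moduli space, up to a sign that depends only on $\dim Q$.
\end{enumerate}
Suppose that, for a given compatible $J_0$, all discs of Maslov index two are regular
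and no sphere of Chern number one meets $L$. Then (F3) may be evaluated with $J_0$.
Indeed, by Gromov compactness and the implicit function theorem, the moduli spaces in
(F3) for $J$ near $J_0$ are small perturbations of those for $J_0$.

\section{Non-displaceable torus fibers}\label{sec:main}
\subsection{Toric notation}
Let $(M,\omega)$ be a toric Fano manifold with moment map $\mu_P$ onto the polytope
$$P=\{u\in\RR^n \mid \ell_j(u):=\langle u,v_j\rangle-\lambda_j\ge0,\ j=1,\dots,N\},$$
where the $v_j\in\ZZ^n$ are the primitive inward normals of the facets. Let
$K\subset(S^1)^N$ be the kernel of the homomorphism $(S^1)^N\to(S^1)^n$ defined by the
$v_j$. By Delzant's theorem \cite{D}, $M$ is the symplectic quotient $Z/K$, where
$$Z=\{y\in\CC^N\mid \text{for some } u\in P,\ \tfrac12|y_j|^2=\ell_j(u)
\text{ for all } j\}$$
is a compact regular level set of the moment map of $K$.

Let $J_0$ be the toric complex structure and $D_j$ the divisor over the $j$-th facet.
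Fix a fiber $L=\mu_P^{-1}(u)$ over an interior point. For each $j$ there is a
holomorphic chart
\begin{equation}\label{chart}
M\setminus\bigcup_{l\ne j}D_l\;\cong\;\CC\times(\CC^*)^{n-1}
\end{equation}
in which $L=(S^1)^n$ and the circle generated by $v_j$ rotates the first coordinate.
The discs
\begin{equation}\label{basic}
\zeta\mapsto(\zeta,p),\qquad |\zeta|\le1,\quad p\in(S^1)^{n-1},
\end{equation}
lie in one class $\beta_j$, which has Maslov index two and satisfies
$\beta_j\cdot D_l=\delta_{jl}$. Their area is $2\pi\ell_j(u)$, because they are swept
out by the flow of $\ell_j\circ\mu_P$, a function that vanishes at their centers.

Now let $L$ be monotone. Then all the $\ell_j(u)$ are equal, and we rescale $\omega$
so that they equal $\frac12$. The preimage of $L$ in $Z$ is then
$$\TT=\{y\in\CC^N\mid |y_1|=\dots=|y_N|=1\}.$$

\begin{lemma}\label{relation}
There are positive integers $a_1,\dots,a_N$ with $\sum_j a_jv_j=0$.
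\end{lemma}
\begin{proof}
The fan of $M$ is complete and smooth, so the lattice vector $-\sum_j v_j$ equals
$\sum_j k_jv_j$ for some integers $k_j\ge0$. Take $a_j=1+k_j$.
\end{proof}

\subsection{The theorem}
\begin{theorem}[Cho]\label{main}
Let $L$ be a monotone torus fiber in a toric Fano manifold $M$.
\begin{enumerate}
\item There is a closed complex valued two form $\WB$, vanishing near $L$, such that
$HF^{\WB}(L,L)\ne0$.
\item $\psi(L)\cap L\neq\emptyset$ for every Hamiltonian diffeomorphism $\psi$ of $M$.
\end{enumerate}
\end{theorem}
\begin{remark}
This is the full statement of \cite[Theorem 3.2]{C}. The further results of \cite{C},
namely the rank $2^n$ of $HF^{\WB}(L,L)$ and the non-monotone examples, are not
reproved here.
\end{remark}

The proof rests on two propositions, proved in the next two sections.

\begin{prop}\label{intersect}
Let $a_1,\dots,a_N$ be positive integers. Let $H:[0,1]\times\CC^N\to\RR$ be a smooth,
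compactly supported Hamiltonian that is invariant under the circle action
$\lambda\cdot y=(\lambda^{a_1}y_1,\dots,\lambda^{a_N}y_N)$. Then its flow $\Phi_t$
satisfies $\Phi_1(\TT)\cap\TT\neq\emptyset$.
\end{prop}

Let $B_j$ be a Thom form of $D_j$ with support disjoint from $L$, so that
$\int_\beta B_j=\beta\cdot D_j$ for every disc class $\beta$.

\begin{prop}\label{nonzero}
There are signs $\epsilon_j=\pm1$ with the following property. If
$a_1,\dots,a_N\in\CC^*$ satisfy $\sum_j a_jv_j=0$, then $HF^{\WB}(L,L)\neq0$ for
$\WB=\sum_j\log(\epsilon_ja_j)B_j$, with any choice of the logarithms.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take the $a_j$ from Lemma \ref{relation}. Part (1) follows from Proposition
\ref{nonzero}.

For (2), pull back to $Z$ a Hamiltonian that generates $\psi$, extend it to a compactly
supported function on $[0,1]\times\CC^N$, and average over $K$. The flow $\Phi_t$ of
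the resulting function $H$ preserves $Z$, and $\Phi_1|_Z$ covers $\psi$. Since
$\sum a_jv_j=0$, the circle with weights $a_j$ lies in $K$. Proposition \ref{intersect}
therefore gives a point of $\Phi_1(\TT)\cap\TT$, and this point projects into
$\psi(L)\cap L$.
\end{proof}

\section{Finding an intersection point}\label{sec:fourier}
In this section we prove Proposition \ref{intersect}. We use the real inner products on
$\CC^N$ and on $L^2=L^2([0,1],\CC^N)$, and write Hamilton's equation as
$\dot y=i\nabla H_t(y)$. The $j$-th complex component of $\nabla H_t$ is denoted by
$\nabla_jH_t$. Put
$$a=\operatorname{diag}(a_1,\dots,a_N),\qquad \alpha=\sum_j a_j,\qquad h=\max|H|.$$

\subsection{The action on twisted trigonometric polynomials}
Fix an integer $q\ge1$. Using complex coordinates $z_{jk}$, where $1\le j\le N$ and
$-q\le k\le q$, define
$$S=\Big\{z\ \Big|\ \sum_{j,k}a_j|z_{jk}|^2=\alpha\Big\},\qquad
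\Theta=\Big\{\theta\in\RR^N\ \Big|\ \sum_j\theta_j=0\Big\},$$
and give both their Euclidean metrics. A point $(z,\theta)\in S\times\Theta$ determines
the \emph{frequencies} $\nu_{jk}=2\pi k+\theta_j$ and the path $y:[0,1]\to\CC^N$ with
components
$$y_j(t)=\sum_{k=-q}^{q}z_{jk}\,e^{i\nu_{jk}t}.$$
For fixed $\theta$, the functions $e^{i\nu_{jk}t}$, $k\in\ZZ$, form a unitary basis of
$L^2([0,1],\CC)$. So $z\mapsto y$ is a linear isometry onto a subspace of $L^2$, and we
let $\Pi$ be the orthogonal projection onto this subspace. Note that
\begin{equation}\label{paths}
|y_j(0)|=|y_j(1)|,\qquad \langle ay,y\rangle_{L^2}=\alpha,\qquad
\|y\|_{L^2}^2\le\alpha.
\end{equation}

Define a smooth function on $S\times\Theta$ by
$$\CA(z,\theta)=\frac12\sum_{j,k}\nu_{jk}|z_{jk}|^2-\int_0^1H_t(y(t))\,dt.$$
Under $z\mapsto y$, its gradient along $S$ is
\begin{equation}\label{gradz}
-i\dot y-\Pi\,\nabla H_t(y)-\eta\,ay,
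\end{equation}
where $\eta\in\RR$ is the number that makes this vector tangent to $S$. Since
$\partial y_j/\partial\theta_j=ity_j$, its gradient along $\Theta$ is the orthogonal
projection to $\Theta$ of the vector $G(y)$ with components
\begin{equation}\label{gradtheta}
G_j(y)=\int_0^1\Big(\tfrac12|y_j|^2-t\,\langle\nabla_jH_t(y),iy_j\rangle\Big)\,dt.
\end{equation}
By \eqref{paths}, we have $|G(y)|\le C:=\frac{\alpha}{2}+\sqrt\alpha\,\max|\nabla H|$.
The constant $C$ does not depend on $q$.

The circle acts on $S\times\Theta$ by $z_{jk}\mapsto\lambda^{a_j}z_{jk}$, fixing
$\theta$. This action preserves the metric and $\CA$.

\subsection{Counting negative frequencies}
Let $S_-=\{z\in S\mid z_{jk}=0\text{ for }k>0\}$. It is an ellipsoid in $\CC^{r+1}$,
where $r+1=N(q+1)$.

\begin{lemma}\label{count}
Let $f:S_-\to S\times\{\theta\in\Theta\mid|\theta|\le q\}$ be continuous and
equivariant. Then the image of $f$ contains a point $(z,\theta)$ such that $z_{jk}=0$
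whenever $\nu_{jk}<0$.
\end{lemma}
\begin{proof}
For $|\theta|\le q$, the number of integers $k\ge-q$ with $2\pi k+\theta_j<0$ is
$$\Big\lceil q-\frac{\theta_j}{2\pi}\Big\rceil<q+1-\frac{\theta_j}{2\pi}.$$
Summing over $j$ and using $\sum\theta_j=0$, we find that at most $r$ of the
frequencies are negative.

Let $b=a_1\cdots a_N$, and choose distinct positive numbers $c_{jk}$. For $x\in S_-$,
write $f(x)=(z,\theta)$ and set
$$w_{jk}=\min(\nu_{jk},0)\,z_{jk}^{\,b/a_j},\qquad
F(x)=\Big(\sum_{j,k}c_{jk}^{\,l}\,w_{jk}\Big)_{l=0,\dots,r-1}\in\CC^r.$$
At most $r$ of the $w_{jk}$ are non-zero. By the Vandermonde determinant, $F(x)=0$
therefore forces all of them to vanish. So it is enough to find a zero of $F$.

The map $F$ is continuous, and $F(\lambda\cdot x)=\lambda^bF(x)$. Map the unit sphere
$S^{2r+1}\subset\CC^{r+1}$ to $S_-$ by $(x_{jk})\mapsto(x_{jk}^{a_j})$ followed by
radial projection. This map carries the Hopf action to the weighted action. Its
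composition with $F$ is thus a continuous section of $\mathcal O(b)^{\oplus r}$ over
$\CP^r$. That bundle has Euler number $b^r\neq0$, so the section has a zero.
\end{proof}

\begin{lemma}\label{almost}
There is a point $(z,\theta)\in S\times\Theta$ at which
$$|\theta|\le q,\qquad|\CA|\le h,\qquad|\nabla\CA|^2\le 2hC/q.$$
\end{lemma}
\begin{proof}
The negative gradient flow of $\CA$ is equivariant. It exists for all time, since $S$ is
compact and $\theta$ moves with speed at most $C$. Start it on $S_-\times\{0\}$, where
$\CA\le h$, and run it for time $q/C$. During this time $|\theta|\le q$.

By Lemma \ref{count}, some trajectory ends at a point where the quadratic part of $\CA$
is non-negative, and hence $\CA\ge-h$. Along this trajectory $|\CA|\le h$, and the time
integral of $|\nabla\CA|^2$ is at most $2h$. So $|\nabla\CA|^2\le2hC/q$ at some moment.
\end{proof}

\subsection{Passing to the limit}
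For each $q$, take a point as in Lemma \ref{almost}, with path $y^{(q)}$, multiplier
$\eta^{(q)}$ and projection $\Pi^{(q)}$. As $q\to\infty$,
\begin{gather}
-i\dot y^{(q)}-\Pi^{(q)}\nabla H_t(y^{(q)})-\eta^{(q)}ay^{(q)}\longrightarrow0
\quad\text{in }L^2,\label{lim1}\\
G_j(y^{(q)})-G_l(y^{(q)})\longrightarrow0\quad\text{for all }j,l.\label{lim2}
\end{gather}
Take the inner product of \eqref{lim1} with $y^{(q)}$. The first term gives
$\sum\nu_{jk}|z_{jk}|^2=2\CA+2\int H_t\,dt$, which is bounded by $4h$ in absolute value.
The second term is bounded because $\nabla H$ is, and the third gives
$-\eta^{(q)}\alpha$. Hence $\eta^{(q)}$ is bounded. By \eqref{lim1} again,
$\dot y^{(q)}$ is bounded in $L^2$, as is $y^{(q)}$. By the Arzel\`a--Ascoli theorem, we
may pass to a subsequence for which $y^{(q)}\to y$ uniformly and $\eta^{(q)}\to\eta$.

Since $|\theta|\le q$, every frequency discarded by $\Pi^{(q)}$ has absolute value at
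least $q$. For a smooth function $g$ with compact support in $(0,1)$, integration by
parts and Parseval's identity give
$$\|g-\Pi^{(q)}g\|_{L^2}\le\|\dot g\|_{L^2}/q.$$
Testing \eqref{lim1} against such functions shows that $y$ is a weak, and therefore
smooth, solution of
\begin{equation}\label{ode}
\dot y=i\nabla H_t(y)+i\eta\,ay.
\end{equation}
As $H$ is invariant, this means that $y(t)=e^{i\eta at}\Phi_t(y(0))$, and that
$\sum a_j|y_j(t)|^2$ is constant in $t$. By \eqref{paths}, the constant is $\alpha$.

Equation \eqref{ode} also gives
$\frac12\frac{d}{dt}|y_j|^2=-\langle\nabla_jH_t(y),iy_j\rangle$. Substituting this in
\eqref{gradtheta}, we get
$$G_j(y)=\frac12\int_0^1\frac{d}{dt}\big(t\,|y_j(t)|^2\big)\,dt=\frac12|y_j(1)|^2.$$
By \eqref{lim2}, the numbers $|y_j(1)|$ are all equal. Since
$\sum a_j|y_j(1)|^2=\sum a_j$, they are equal to $1$. By \eqref{paths}, so are the
numbers $|y_j(0)|$. Thus $y(0)\in\TT$ and $\Phi_1(y(0))=e^{-i\eta a}y(1)\in\TT$, which
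proves Proposition \ref{intersect}. \qed

\section{Non-vanishing of Floer cohomology}\label{sec:koszul}
In this section we prove Proposition \ref{nonzero}. We first find the leading term of
\eqref{m1}, and then show that the other terms do not matter.

\subsection{The leading term}
\begin{lemma}\label{discs}
Up to reparametrization, the $J_0$-holomorphic discs of Maslov index two with boundary
on $L$ are the discs \eqref{basic}, and they are regular. No $J_0$-holomorphic sphere
of Chern number one meets $L$.
\end{lemma}
\begin{proof}
The invariant holomorphic volume form on $(\CC^*)^n\subset M$ has constant phase on $L$
and a simple pole along each $D_j$. Hence $\mu(\beta)=2\sum_j\beta\cdot D_j$. By
positivity of intersections, a disc of index two meets exactly one $D_j$, with
multiplicity one. It therefore lies in the chart \eqref{chart}. By the maximum
principle, applied to its last $n-1$ components and their reciprocals, these components
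are constant. The first component is a proper self-map of the unit disc of degree one,
so it is an automorphism.

In the chart, the linearized operator is a sum of Cauchy--Riemann operators on line
bundles of Maslov indices $2,0,\dots,0$, and each of these is onto. Finally, a sphere
of Chern number one through a point of $L$ would also lie in a chart \eqref{chart}, and
so would be constant.
\end{proof}

Identify $H_*(L;\CC)$ with $\bigwedge^*\CC^n$ by the Pontryagin product of the torus. By
Lemma \ref{discs}, evaluation is a diffeomorphism from the space of discs of class
$\beta_j$ with one boundary marked point onto $L$. Let $\epsilon_j=\pm1$ be its degree.
The boundary of the disc through a point is the orbit of that point under the circle
$v_j$. So (F3) gives
\begin{equation}\label{lead}
m_{1,\beta_j}(Q)=\epsilon_j\,v_j\wedge Q,
\end{equation}
up to a sign depending only on $\dim Q$. We remove that sign by changing the sign of
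our identification in suitable degrees. No other class of index two contributes.

\subsection{The higher terms}
Let $R$ be the local ring of rational functions in $s_1,\dots,s_n$ over $\Lambda$ that
are regular at $s=0$. Let $V=\bigwedge^*R^n$, let $e_1,\dots,e_n$ be the standard basis
of $R^n$, and put $\sigma=\sum s_je_j$. The Koszul complex is exact below its top
degree:
\begin{equation}\label{koszul}
\text{if } x\in V^k,\ k<n,\text{ and }\sigma\wedge x=0,\text{ then }
x\in\sigma\wedge V^{k-1}.
\end{equation}
To see this, clear denominators and split $x$ into parts with homogeneous polynomial
coefficients. Let $\delta=\sum_j\iota_j\,\partial/\partial s_j$, where $\iota_j$ is
contraction with the dual vector of $e_j$. On a part $x$ with coefficients of degree
$l$, we have $\delta(\sigma\wedge x)+\sigma\wedge\delta x=(n-k+l)\,x$, and
\eqref{koszul} follows.

\begin{lemma}\label{algebra}
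Let $d:V\to V$ be $R$-linear with $d^2=0$. Suppose that $dx-\sigma\wedge x$ has
components only in degrees $\ge k+2$ for every $x\in V^k$. Then the specialization
$d_0$ of $d$ at $s=0$ has non-zero homology.
\end{lemma}
\begin{proof}
Suppose not. Then there is a matrix $\kappa$ over $\Lambda$ with
$d_0\kappa+\kappa d_0=1$. The operator $U=d\kappa+\kappa d$ commutes with $d$. It is
invertible over $R$, because it is the identity at $s=0$. The element
$e=e_1\wedge\dots\wedge e_n$ satisfies $de=0$, so $e=d(\kappa U^{-1}e)$.

Among the solutions of $dx=e$, choose one whose lowest non-zero component $x_k$ has the
largest possible degree $k$. If $k<n-1$, the part of $dx=e$ in degree $k+1$ says that
$\sigma\wedge x_k=0$. By \eqref{koszul}, $x_k=\sigma\wedge x'$ with $x'\in V^{k-1}$.
Then $x-dx'$ is a solution that starts in a higher degree, contrary to our choice.
Hence $k\ge n-1$, and $e=dx=\sigma\wedge x_{n-1}$. This is false at $s=0$.
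\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero}]
Number the facets so that $v_1,\dots,v_n$ is a basis of $\ZZ^n$, and take it as
$e_1,\dots,e_n$. For small $s\in\CC^n$, with $s_j=0$ for $j>n$, put
$$\WB_s=\sum_{j=1}^N\log\big(\epsilon_j(a_j+s_j)\big)B_j,\qquad
d=T^{-\pi}\,m_1^{\WB_s}.$$
We have $\exp\int_\beta\WB_s=\prod_j(\epsilon_j(a_j+s_j))^{\beta\cdot D_j}$. So by (F1),
the entries of $d$ are elements of $R$. By (F2), $d^2$ vanishes for all small $s$, and
hence over $R$.

Each $\beta_j$ has area $\pi$. By \eqref{lead}, the classes of index two contribute to
$d$ the exterior product with
$$\sum_{j=1}^N(a_j+s_j)\,v_j=\sigma.$$
By (F1), all other classes raise the degree by at least two. Lemma \ref{algebra} now
gives $HF^{\WB_0}(L,L)\neq0$.
\end{proof}

\section{An example}
The Hirzebruch surface $F_1$ has normals
$$v_1=(-1,-1),\quad v_2=(1,0),\quad v_3=(1,1),\quad v_4=(0,1).$$
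Here $-\sum v_j=v_1$, and Lemma \ref{relation} gives $a=(2,1,1,1)$. These are the
numbers with which the discs are weighted in the treatment of this surface in
\cite[\S5]{C}. In Section \ref{sec:fourier} they serve instead as the weights of a
circle action on $\CC^4$, and the monotone fiber lifts to the torus $\TT$ in the
ellipsoid $2|y_1|^2+|y_2|^2+|y_3|^2+|y_4|^2=5$.

It is instructive to see where the argument fails for the other fibers of $F_1$, which
are displaceable (see \cite[\S5]{C}). Such a fiber lifts to a torus with unequal radii
$\rho_j$. To detect it, we would have to replace $\Theta$ by the hyperplane
$\sum\rho_j^2\theta_j=0$. The sum $\sum\theta_j$ is unbounded on this hyperplane, so
the count of negative frequencies in Lemma \ref{count} breaks down.

\end{document}
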